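\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\dfn}[1]{{\bf #1}}

\title[A Gaussian proof of the diet L\"owner theorem]{Gaussian averaging and a short proof of the diet L\"owner theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pascoe and Tully-Doyle showed that a real function on a connected open subset of $\R^d$ is \emph{matrix monotone lite} exactly when it continues analytically to a product of upper half planes with nonnegative imaginary part. We give a short proof. On the positive orthant, averaging over dilations with a Gaussian weight preserves the hypothesis and produces functions that are already analytic on a product of slit planes. The one variable L\"owner theorem and the three lines theorem bound these averages, and a single limit yields both real analyticity and the continuation.
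\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to derive the commutative multivariate L\"owner theorem of Pascoe and Tully-Doyle \cite{regal} from the classical one variable theorem, using only the three lines theorem, Montel's theorem and other basic facts about analytic functions.

Write $\Pi=\{z\in\C : \im z>0\}$. A real function $g$ on an open interval $I$ is \dfn{matrix monotone} if $g(B)-g(A)$ is positive semidefinite whenever $B-A$ is, for self-adjoint matrices $A,B$ of any common size with spectra in $I$. As in \cite{regal}, our starting point is the following classical result; see \cite{simon}, and \cite[Theorem 6.2]{ssv} for the integral formula.

\begin{theorem}[L\"owner \cite{lo34}]\label{low}
The matrix monotone functions on $I$ are the restrictions of the analytic functions on $(\C\setminus\R)\cup I$ that are real on $I$ and have nonnegative imaginary part on $\Pi$. Those that are nonnegative on $I=(0,\infty)$ have the form
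\[
g(t)=bt+\int_{[0,\infty)}\frac{t}{t+\lambda}\,d\mu(\lambda),
\]
where $b\geq0$ and $\mu$ is a positive measure with $\int(1+\lambda)^{-1}d\mu(\lambda)<\infty$.
\end{theorem}

Agler, McCarthy and Young \cite{amy} extended L\"owner's theorem to functions that are monotone along increasing curves of commuting tuples of matrices, and Pascoe \cite{note} removed their smoothness assumption. Their condition leads to the Pick-Agler class, which for $d>2$ does not contain every analytic map $\Pi^d\to\overline\Pi$. The condition that leads to all such maps was identified in \cite{regal}.

Let $E\subseteq\R^d$ be open. Call $f:E\to\R$ \dfn{matrix monotone lite} if $f\circ\ph$ is matrix monotone on $(0,1)$ for every tuple $\ph=(\ph_1,\ldots,\ph_d)$ of automorphisms of $\Pi$ with $\ph((0,1))\subseteq E$. No regularity of $f$ is assumed. We state the main theorem of \cite{regal} so that it covers both the strong and the weak meaning of analytic continuation from $E$.

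\begin{theorem}[The diet L\"owner theorem \cite{regal}]\label{main}
For a connected open set $E\subseteq\R^d$ and a function $f:E\to\R$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $f$ is matrix monotone lite.
\item $f$ extends to an analytic function $F$ on an open subset of $\C^d$ containing $E\cup\Pi^d$, with $\im F\geq0$ on $\Pi^d$.
\item $f$ extends to a continuous function $F:E\cup\Pi^d\to\overline\Pi$ that is analytic on $\Pi^d$.
\end{enumerate}
\end{theorem}

The proof in \cite{regal} follows the ``royal road'' of \cite{royal} and has two stages. First, matrix monotone lite functions are shown to form a \emph{noble class}, and the members of such a class are shown to be real analytic by means of a quantitative wedge-of-the-edge theorem. Second, the continuations of $f$ along complex lines are assembled into one function on $\Pi^d$, whose analyticity is deduced from Hartogs' theorem. The later abstract version of the first stage in \cite{germ} rests on polynomial interpolation estimates.

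We replace both stages by one approximation, carried out in Proposition \ref{orthant}. Coordinatewise dilations preserve the orthant and the hypothesis, so one may smooth with a Gaussian on the whole dilation group instead of a compactly supported bump function. The approximants are then analytic from the outset on the entire region of interest, and it remains only to bound them. Noble classes, the wedge-of-the-edge and edge-of-the-wedge theorems, and separate analyticity play no role. In particular, we neither use nor reprove the general theorem of \cite{regal} on noble classes.

Several ingredients are borrowed. The passage to the orthant, the complex lines $x+wy$, and the plan of smoothing and then applying normal families all appear in \cite{regal}, and smoothing was used earlier in \cite{note}. Gaussian approximation goes back to Weierstrass. In several complex variables it underlies the approximation formula of Baouendi and Tr\`eves \cite{bt}, from which Hounie \cite{hounie} derived Bochner's tube theorem. In logarithmic coordinates, our use of the three lines theorem is the familiar convexity estimate for bounded analytic functions on tubes.

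\section{Automatic analyticity on the orthant}

Set
\[
P=(0,\infty)^d,\qquad \Sigma=\C\setminus(-\infty,0],\qquad S=\{z\in\Sigma:|\arg z|<\pi/4\}.
\]
We use the principal branches of $\log$ and $\arg$ on $\Sigma$. Products, exponentials and logarithms of vectors are taken coordinatewise.

Let $\M$ be the set of continuous functions $u:P\to[0,1]$ such that $t\mapsto u(x+ty)$ is matrix monotone on $(0,\infty)$ for all $x,y\in P$.

\begin{proposition}\label{orthant}
Every $u\in\M$ extends to an analytic function $U$ on the open set $\Pi^d\cup S^d$, with $\im U\geq0$ on $\Pi^d$.
\end{proposition}

\begin{proof}
\emph{Step 1: Gaussian averages.} For $n\geq1$ and $z\in\Sigma^d$, put
\[
u_n(z)=\Big(\frac n\pi\Big)^{d/2}\int_{\R^d}u(e^s)\exp\Big(-n\sum_{j=1}^d(s_j-\log z_j)^2\Big)\,ds.
\]
The Gaussian factor has modulus at most $e^{nd\pi^2}\exp\big(-n\sum_j(s_j-\log|z_j|)^2\big)$. Hence $u_n$ is analytic on $\Sigma^d$ and bounded there by $e^{nd\pi^2}$. Also $u_n(\bar z)=\overline{u_n(z)}$. For $x\in P$, the substitution $s=\log x+r/\sqrt n$ gives
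\[
u_n(x)=\pi^{-d/2}\int_{\R^d}u\big(e^{r/\sqrt n}x\big)\,e^{-|r|^2}\,dr.
\]
By dominated convergence, $u_n\to u$ pointwise on $P$. The same formula exhibits $u_n|_P$ as an average of the functions $x\mapsto u(cx)$ with $c\in P$. These belong to $\M$, since $c(x+ty)=cx+t\,cy$. Matrix monotonicity survives averaging, because $g(A)$ depends linearly on the values of $g$ at the eigenvalues of $A$. Thus $u_n|_P\in\M$.

\smallskip
\emph{Step 2: a bound on $\Pi^d$.} Fix $x,y\in P$ and apply Theorem \ref{low} to $g(t)=u_n(x+ty)$. Since $0\leq g\leq1$, letting $t\to\infty$ in the integral formula shows that $b=0$ and that $\mu$ has mass at most $1$. Therefore
\[
u_n(x+wy)=\int_{[0,\infty)}\frac{w}{w+\lambda}\,d\mu(\lambda)\qquad(w\in\Sigma),
\]
as both sides are analytic on $\Sigma$ and agree for $w>0$. Take $w=e^{i\theta}$ with $0<\theta<\pi$. The integrand then has nonnegative imaginary part and modulus at most $1/\sin\theta$. As $x$ and $y$ range over $P$, the point $x+e^{i\theta}y$ ranges over all $z$ whose coordinates have arguments in $(0,\theta)$. So
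\begin{equation}\label{sector}
\im u_n(z)\geq0\quad\text{and}\quad|u_n(z)|\leq\frac1{\sin\theta}
\qquad\text{if } 0<\arg z_j<\theta\text{ for all }j.
\end{equation}
These open sets cover $\Pi^d$ as $\theta$ varies.

\smallskip
\emph{Step 3: a bound on $S^d$.} Fix $z\in S^d$. By Step 1, the function $h(\zeta)=u_n(e^\zeta z)$ of the scalar variable $\zeta$ is analytic and bounded on the closed strip $|\im\zeta|\leq\pi/4$. On the upper edge, every coordinate of $e^\zeta z$ has argument in $(0,\pi/2)$, so $|h|\leq1$ there by \eqref{sector} with $\theta=\pi/2$. On the lower edge, the same is true of the conjugate of $e^\zeta z$, so again $|h|\leq1$. By the three lines theorem \cite[Theorem 12.8]{rudin}, a bounded analytic function on a closed strip obeys any bound that holds on both edges. Hence $|u_n(z)|=|h(0)|\leq1$.

\smallskip
\emph{Step 4: the limit.} By Steps 2 and 3, the sequence $(u_n)$ is locally uniformly bounded on $\Pi^d\cup S^d$. By Montel's theorem, a subsequence converges locally uniformly there to an analytic function $U$. Step 1 gives $U=u$ on $P\subseteq S^d$, and \eqref{sector} gives $\im U\geq0$ on $\Pi^d$.
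\end{proof}

\section{The diet L\"owner theorem}

It remains to transfer Proposition \ref{orthant} to small cubes in $E$ and to patch the results together.

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (2) implies (3). Assume (3), and let $\ph$ be a tuple of automorphisms of $\Pi$ with $\ph((0,1))\subseteq E$. Then $F\circ\ph$ is continuous on $\Pi\cup(0,1)$, real on $(0,1)$, and analytic with nonnegative imaginary part on $\Pi$. Schwarz reflection and Theorem \ref{low} show that $f\circ\ph$ is matrix monotone, which is (1). We now assume (1) and prove (2).

\smallskip
\emph{Continuity.} The maps $t\mapsto\alpha+\beta t$ with $\alpha\in\R$ and $\beta>0$ are automorphisms of $\Pi$. So, by Theorem \ref{low}, $f$ is nondecreasing and continuous along every open segment in $E$ with direction in $P$. The same holds for closed segments, which can be prolonged in the open set $E$. Let $p\in E$ and $\one=(1,\ldots,1)$. Whenever $p+[-\ep,\ep]^d\subseteq E$, it follows that
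\begin{equation}\label{squeeze}
f(p-\ep\one)\leq f(q)\leq f(p+\ep\one)\qquad\text{for all }q\in p+(-\ep,\ep)^d.
\end{equation}
Both bounds tend to $f(p)$ as $\ep\to0$, so $f$ is continuous.

\smallskip
\emph{Continuation from a cube.} Fix $p$ and $\ep$ as in \eqref{squeeze}, and define $\psi(z)=(\psi_1(z_1),\ldots,\psi_d(z_d))$ by
\[
\psi_j(z_j)=p_j+\ep\,\frac{z_j-1}{z_j+1}.
\]
Each $\psi_j$ is an automorphism of $\Pi$, and $\psi$ maps $P$ onto $p+(-\ep,\ep)^d$. By \eqref{squeeze}, we can choose $\beta>0$ and $\alpha\in\R$ so that the continuous function $u=\alpha+\beta\,f\circ\psi$ maps $P$ into $[0,1]$. Given $x,y\in P$, the maps
\[
\ph_j(\tau)=\psi_j\Big(x_j+\frac{\tau}{1-\tau}\,y_j\Big)
\]
are automorphisms of $\Pi$ with $\ph((0,1))\subseteq E$. Hence
\[
u(x+ty)=\alpha+\beta\,(f\circ\ph)\Big(\frac{t}{1+t}\Big)
\]
is a composition of matrix monotone functions of $t>0$, and $u\in\M$.

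Let $U$ be given by Proposition \ref{orthant}, and put $F_p=(U\circ\psi^{-1}-\alpha)/\beta$. The set $\psi(S^d)$ is open and contains $p=\psi(\one)$, so it contains an open ball $B_p\subseteq\C^d$ centered at $p$. The real points of $B_p$ lie in $\psi(P)\subseteq E$. Thus $F_p$ is analytic on $\Pi^d\cup B_p$, equals $f$ on $B_p\cap\R^d$, and has nonnegative imaginary part on $\Pi^d$.

\smallskip
\emph{Patching.} Suppose that $B_p$ meets $B_q$. The intersection is open, convex and invariant under conjugation. It therefore contains a nonempty open subset of $\R^d$, and in particular it meets $\Pi^d$. On that real set $F_p=f=F_q$. By the identity theorem, $F_p=F_q$ on $B_p\cap B_q$, and then also on $\Pi^d$. So $F_p|_{\Pi^d}$ is locally constant as a function of $p\in E$, and it is constant because $E$ is connected. Any two of the functions $F_p$ thus agree on their common domain $\Pi^d\cup(B_p\cap B_q)$. Together they define the function $F$ required in (2), on the open set $\Pi^d\cup\bigcup_{p\in E}B_p$.
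\end{proof}

\end{document}
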